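\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\me}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\lb}{\bar\lambda}
\newcommand{\da}{{\dot\alpha}}

\begin{document}
\title{Off-forward parton distributions of definite geometric twist\\ and the complete set of their sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose all sixteen Dirac projections of the quark light-cone correlator, taken between arbitrary states, into distributions of geometric twist two, three and four, and we invert the decomposition. Lorentz covariance is shown to be equivalent to polynomiality together with one set of Burkhardt--Cottingham--like sum rules for every Mellin moment. We then determine all further linear relations among the moments that follow from the classical QCD equations of motion. For flavor non-singlet operators, at any momentum transfer and for any quark masses, they are spanned by fifty identities, none of which involves a moment beyond $z^2$. In particular, the nine forward distributions of the nucleon obey exactly twelve such sum rules.
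\end{abstract}

\section{Introduction}

Hard processes probe a hadron through matrix elements of bilocal operators on the light cone. Beyond leading power these can be ordered in two ways. The \emph{dynamical} twist of Jaffe and Ji~\cite{JJ} counts powers of the hard scale and is attached to light-cone components. The \emph{geometric} twist, dimension minus Lorentz spin, is attached to irreducible operators~\cite{GLR}. A distribution of given dynamical twist therefore has parts of lower geometric twist. The Wandzura--Wilczek (WW) relation~\cite{WW} and the Burkhardt--Cottingham (BC) sum rule~\cite{BC} are the best known examples.

Geyer and Lazar~\cite{GL} worked out this connection for the nine forward quark distributions of the nucleon. They expressed each set of distributions through the other and obtained further WW-like relations and several sum rules. Their approach was extended to meson amplitudes~\cite{BL}, double distributions~\cite{GLR2} and general tensor operators~\cite{Eilers}. For generalized parton distributions (GPDs), WW relations are known at twist three~\cite{WW3}, and the kinematic part of twist four has been separated~\cite{BM}. The chiral-odd pion GPDs were analyzed through twist four in Ref.~\cite{PSW}. The Efremov--Leader--Teryaev sum rule~\cite{ELT} was generalized to twist-three GPDs, both chiral-even~\cite{PPSS,KP,Lorce} and chiral-odd~\cite{BhL}. Relations of WW and BC type for spin-one targets are recent~\cite{Kumano}.

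These relations were found case by case. To our knowledge it has not been established when the list ends, even for the forward nucleon. One needs to know this in order to count the independent parameters of higher-twist distributions.

Here we close the list for quark bilinears. We first extend the relations of Ref.~\cite{GL} to arbitrary pairs of states and find necessary and sufficient conditions for Lorentz covariance. We then prove our main result: the equations of motion add fifty identities to these conditions and nothing else. The fifty identities are known or follow readily from known ones. What is new is that they are complete, for all moments and at every momentum transfer.

Section~2 recalls the twist content of the operators, and Sect.~3 defines their off-forward distributions. Section~4 relates the two kinds of twist and gives the WW-like relations. The sum rules are derived in Sect.~5 and proved complete in Sect.~6. Three appendices contain the calculations.

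\section{Twist content of the bilocal quark operators}

Let $q_1,q_2$ be quark fields with masses $m_1,m_2$, let $D=\partial-igA$, and let $U$ be the straight gauge link. We expand about the midpoint $y$:
\begin{equation}
O_\Gamma(x)=\bar q_1(y-\tfrac x2)\,\Gamma\,U\,q_2(y+\tfrac x2)=\sum_{n\ge0}\frac{(-i)^n}{n!}\,\bar q_1\Gamma(x\cdot K)^nq_2,
\qquad K=\tfrac i2(\overrightarrow D-\overleftarrow D).
\end{equation}
We call $n$ the \emph{level}. The symbol $\partial$ denotes the total derivative with respect to $y$, and $\partial_x$ the derivative with respect to $x$. The matrices $\Gamma=\eta,\ \gamma_\mu\eta,\ i\sigma_{\mu\nu}\eta$, with $\eta=1$ or $\gamma_5$, define a scalar $S$, a vector $V_\mu$ and a skew tensor $T_{\mu\nu}$. The tensors for the two values of $\eta$ are dual to each other.

For $x^2=0$ only the symmetric traceless part of $K^n$ contributes. Write $R_{r,s}$ for the Lorentz representation $(r/2,s/2)$. Level $n$ is the product of the representation of $\Gamma$ with $R_{n,n}$. Its irreducible parts, of twist $\tau=n+3-(r+s)/2$, are listed in Table~\ref{tab}.

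\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
 & $\tau$ & representation & leading component & partial waves\\ \hline
$S$ & 3 & $R_{n,n}$ & $S$ & $0\le L\le n$\\ \hline
$V$ & 2 & $R_{n+1,n+1}$ & $V_+$ & $0\le L\le n+1$\\
 & 3 & $R_{n+1,n-1}\oplus R_{n-1,n+1}$ & $V_a$ & $1\le L\le n$\\
 & 4 & $R_{n-1,n-1}$ & $V_-$ & $0\le L\le n-1$\\ \hline
$T$ & 2 & $R_{n+2,n}\oplus R_{n,n+2}$ & $T_{+a}$ & $1\le L\le n+1$\\
 & 3 & $R_{n,n}\oplus R_{n,n}\ \ (n\ge1)$ & $T_\parallel,\ T_\circ$ & $0\le L\le n$\\
 & 4 & $R_{n-2,n}\oplus R_{n,n-2}$ & $T_{-a}$ & $1\le L\le n-1$
\end{tabular}
\caption{Twist content at level $n$. Representations with a negative label are absent. The last two columns are explained in Sects.~3 and 5.}
\label{tab}
\end{table}

Each part is represented by polynomials of degree $n$ in $x$, restricted to the cone (cf.~\cite{GLR}). With $\phi$ a harmonic polynomial of the appropriate degree, they satisfy
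\begin{equation}\label{models}
\begin{array}{lll}
\tau=2:& V_\mu=\partial_{x\mu}\phi, & T\ \text{solves the source-free Maxwell equations in }x,\\[2pt]
\tau=3:& x\cdot V=\partial_x\cdot V=0,\quad & T_{\mu\nu}=(x_\mu\partial_{x\nu}-x_\nu\partial_{x\mu})\phi\ \text{ or its dual},\\[2pt]
\tau=4:& V_\mu=x_\mu\phi, & x^\mu T_{\mu\nu}=x^\mu\,{}^*T_{\mu\nu}=0\ \text{ on the cone}.
\end{array}
\end{equation}
The last property follows from Schur's lemma, since a vector of degree $n+1$ contains neither $R_{n-2,n}$ nor $R_{n,n-2}$.

\section{Off-forward matrix elements of definite twist}

Take any two states, of arbitrary masses and spins, with momenta $p$ and $p'$. Put $\Delta=p'-p$, assume that $P=(p+p')/2$ is timelike, and use units with $P^2=1$. In the rest frame of $P$ introduce
\begin{equation}
\ell=(1,\boldsymbol\omega),\qquad \bar\ell=(1,-\boldsymbol\omega),\qquad \ell_a=\nabla_a\ell ,
\end{equation}
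where $\boldsymbol\omega$ runs over the unit sphere. The sphere has metric $h_{ab}$, area form $\epsilon_{ab}$ and covariant derivative $\nabla_a$. We hold the states fixed and let $\boldsymbol\omega$ vary. The skewness is then the function $\xi=-\ell\cdot\Delta/2$ on the sphere. The correlator $\Phi_\Gamma$ and its moments are
\begin{equation}
\ab{p'|O_\Gamma(\kappa\ell)|p}=\int dz\,e^{-i\kappa z}\,\Phi_\Gamma(z,\boldsymbol\omega),\qquad
\int dz\,z^n\Phi_\Gamma=\ab{p'|\bar q_1\Gamma(\ell\cdot K)^nq_2|p},
\end{equation}
at $y=0$. Integrals run over $-1\le z\le1$ and include any terms concentrated at $z=0$.

We denote the correlators by $S,V,T$ as well. Indices $+,-,a$ mean contraction with $\ell,\bar\ell,\ell_a$, and we set $T_\parallel=\frac12T_{+-}$ and $T_\circ=\frac12\epsilon^{ab}T_{ab}$. The conventional distributions are $V_+,T_{+a}$ at dynamical twist two, $S,V_a,T_\parallel,T_\circ$ at twist three, and $V_-,T_{-a}$ at twist four.

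An operator of geometric twist $\tau$ has no components of dynamical twist below $\tau$ (App.~A). We define the \emph{distributions of geometric twist}
\[
V^{(2)},\ V^{(3)}_a,\ V^{(4)},\qquad T^{(2)}_a,\ T^{(3)}_\parallel,\ T^{(3)}_\circ,\ T^{(4)}_a
\]
as its components of dynamical twist $\tau$, the leading components in Table~\ref{tab}. The scalar $S$ is already of pure twist three.

For a tangent field $w_a$ we write $\dv w=\nabla^aw_a$ and $\cu w=\epsilon^{ab}\nabla_aw_b$. We also define
\begin{equation}
\mathcal D_a(f,g)=\nabla_af+\epsilon_a{}^b\nabla_bg .
\end{equation}
Every tangent field is $\mathcal D(w^E,w^B)$, with potentials containing spherical harmonics $L\ge1$. Then $\dv w=\nabla^2w^E$ and $\cu w=-\nabla^2w^B$. We denote the potentials of $V_a$ and $T_{\pm a}$ by $V^{E,B}$ and $T_\pm^{E,B}$.

\section{Conversion of twist and Wandzura--Wilczek--like relations}

The remaining components of each irreducible operator are computed in App.~A. Summing over the twists gives, for the $n$th moments, $V_+=V^{(2)}$, $T_{+a}=T^{(2)}_a$ and
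\begin{align}
V_a&=\frac{\nabla_aV_+}{n+1}+V^{(3)}_a,\label{c1}\\
V_-&=\frac{n+1+\nabla^2}{(n+1)^2}\,V_++\frac{2\dv V^{(3)}}{n+1}+V^{(4)},\label{c2}\\
(T_\parallel,T_\circ)&=\frac{(\dv T_+,\cu T_+)}{n+2}+\big(T^{(3)}_\parallel,T^{(3)}_\circ\big),\label{c3}\\
T_{-a}&=-\frac{\mathcal D_a(\dv T_+,\cu T_+)}{(n+1)(n+2)}-\frac2n\,\mathcal D_a\big(T^{(3)}_\parallel,T^{(3)}_\circ\big)+T^{(4)}_a .\label{c4}
\end{align}
For $n=0$ the terms with $T^{(3)}$ are absent. The system is triangular. The twist-three distributions are read off from (\ref{c1}) and (\ref{c3}), and those of twist four are
\begin{align}
V^{(4)}&=V_--\frac{2\nabla^aV_a}{n+1}-\frac{n+1-\nabla^2}{(n+1)^2}\,V_+,\label{i1}\\
T^{(4)}_a&=T_{-a}+\frac2n\,\mathcal D_a(T_\parallel,T_\circ)-\frac{\mathcal D_a(\dv T_+,\cu T_+)}{n(n+1)}\qquad(n\ge1).\label{i2}
\end{align}

To return to $z$-space, replace $1/(n+c)$ by the operator $I_c$ defined on test functions $\varphi$ by
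\begin{equation}
\int dz\,\varphi\,I_cf=\int_0^1dv\,v^{c-1}\int dz\,\varphi(vz)f(z).
\end{equation}
For $c=0$, subtract $\varphi(0)$ from $\varphi(vz)$. At $z>0$ this is $I_cf=z^{c-1}\int_z^1dz'\,z'^{-c}f(z')$. The operators $I_c$ act on all distributions supported in $[-1,1]$, so no assumption about small $z$ is needed.

The first terms of (\ref{c1})--(\ref{c4}) are the WW-like relations for any target. They are geometric relations in the sense of Ref.~\cite{BL}, since the equations of motion have not been used.

Consider first a spinless target, with $V_+=2H$, $V_a=H_3\,\ell_a\cdot\Delta$ and $V_-=2H_4$. Here $\xi$ is $\xi_0$ times the cosine of a polar angle, with $\xi_0^2=-\Delta^2/4$. Writing $\varrho=\xi_0^2-\xi^2$, we obtain
\begin{equation}
H_3=-I_1\partial_\xi H+H_3^{(3)},\qquad
H_4=\big(I_1+I_1^2\,\partial_\xi\varrho\,\partial_\xi\big)H-2I_1\partial_\xi\big(\varrho H_3^{(3)}\big)+H_4^{(4)} .
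\end{equation}

For the forward nucleon with unit spin vector $s$, put $Y=\ell\cdot s$. The distributions of Ref.~\cite{JJ} are
\begin{equation}\label{dict}
\begin{aligned}
\eta=1:&\quad S=2e,\quad V_+=2f_1,\quad V_-=4f_4,\\
\eta=\gamma_5:&\quad (V_+,V^E,V_-)=(2g_1,\,2g_T,\,4g_3)\,Y,\quad (T_+^E,T_\parallel,T_-^E)=(-2h_1,\,2h_L,\,-4h_3)\,Y .
\end{aligned}
\end{equation}
Thus $\nabla^2=0$ or $-2$. Equations (\ref{c1})--(\ref{c4}) then reduce to the moment relations of Ref.~\cite{GL}, up to the normalization of the higher-twist functions. For example, the twist-two parts of $2g_3$ and $h_3$ are $(n-1)g_1/(n+1)^2$ and $h_1/[(n+1)(n+2)]$.

\section{Sum rules}

\subsection{Lorentz covariance}

By Sect.~4, an irreducible operator is determined by its leading component, and this correspondence commutes with rotations. Now $R_{r,s}$ contains each spin $L$ with $|r-s|\le2L\le r+s$ once. Functions on the sphere contain each $L\ge0$ once, and tangent fields contain each $L\ge1$ twice. Hence the geometric distributions range over \emph{all} fields with the partial waves listed in Table~\ref{tab}. Inserting these ranges in (\ref{c1})--(\ref{c4}), with $\nabla^2=-L(L+1)$, gives the following result.

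\medskip\noindent\textbf{Proposition.} \emph{Fields on the sphere are the $n$th moments of a Lorentz covariant correlator, that is, the null components of polynomials of degree $n$ in $x$, if and only if the following holds. They have no waves with $L>n+1$, the scalar has none with $L=n+1$, and}
\begin{align}
L=n+1:\quad&V_+=(n+1)V^E=-V_-,\qquad V^B=0,\nonumber\\
&T_\parallel=-(n+1)T_+^E,\quad T_\circ=(n+1)T_+^B,\quad T_-^E=T_+^E,\quad T_-^B=-T_+^B;\label{bc1}\\[3pt]
L=n:\quad&V_-+2nV^E=V_+,\nonumber\\
&2T_\parallel+n(T_-^E+T_+^E)=0,\qquad 2T_\circ+n(T_-^B-T_+^B)=0 .\label{bc2}
\end{align}

As a check, these conditions leave $4(n+1)^2$ parameters for $V$ and $6(n+1)^2$ for $T$, as they must.

The bound on $L$ is the higher-twist form of polynomiality~\cite{Ji}. Equations (\ref{bc1}) and (\ref{bc2}) generalize the BC sum rule, which is $V^E=V_+$ at $n=0$. In the forward case the target spin bounds $L$, so only finitely many of them survive. Off forward there are sum rules for every $n$. For a spinless target they imply that the $n$th moment of $H_4-H-2\xi H_3$ has degree at most $n-1$ in $\xi$.

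\subsection{Equations of motion}

The Dirac equations and differentiation of the gauge link give the exact identities~\cite{BB}
\begin{align}
\big(i\partial_x+\tfrac i2\partial\big)_\mu O_{\Gamma\gamma^\mu}-m_2O_\Gamma&=g\int_0^1du\,\bar u\;x^\nu\,\bar q_1G_{\mu\nu}(x_u)\,\Gamma\gamma^\mu q_2,\label{E2}\\
\big(i\partial_x-\tfrac i2\partial\big)_\mu O_{\gamma^\mu\Gamma}-m_1O_\Gamma&=-g\int_0^1du\,u\;x^\nu\,\bar q_1G_{\mu\nu}(x_u)\,\gamma^\mu\Gamma q_2 .\label{E1}
\end{align}
Here $\bar u=1-u$, $x_u=y+(\frac12-u)x$, and gauge links are understood.

At $x=0$ the right-hand sides vanish, which gives the 32 Gordon identities. Write $\me{X}=\ab{p'|\bar q_1X\eta\,q_2|p}$. Let $m=(m_1+m_2)/2$ and $m'=(m_1-m_2)/2$ for $\eta=1$. For $\eta=\gamma_5$, interchange $m$ and $m'$, as follows from $q_2\to\gamma_5q_2$, $m_2\to-m_2$. With $\gamma_{\mu\nu\rho}$ the antisymmetrized product, sums and differences of (\ref{E2}) and (\ref{E1}) give
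\begin{align}
\me{\slashed\Delta}&=2m'\me{1},\qquad\qquad \me{\slashed K}=m\me{1},\label{g1}\\
\me{K_\mu}&=m\me{\gamma_\mu}-\tfrac12\Delta^\nu\me{i\sigma_{\mu\nu}},\label{g2}\\
\me{i\sigma_{\mu\nu}K^\nu}&=m'\me{\gamma_\mu}-\tfrac12\Delta_\mu\me{1},\label{g3}\\
\me{\gamma_\mu K_\nu-\gamma_\nu K_\mu}&=m'\me{i\sigma_{\mu\nu}}+\tfrac12\Delta^\rho\me{\gamma_{\mu\nu\rho}} .\label{g4}
\end{align}
Identities of this kind underlie the sum rules of Refs.~\cite{ELT,PPSS,KP,Lorce,BhL}.

There is one more. Put $\Gamma=\slashed x$ after differentiating, subtract (\ref{E1}) from (\ref{E2}), and keep the terms quadratic in $x$. Both weights integrate to $1/2$, so the gluon terms combine to $x^\nu G_{\mu\nu}\{\slashed x,\gamma^\mu\}=0$. With the two factors $K$ symmetrized, and for $x^2=0$,
\begin{equation}\label{g5}
x^\mu\me{i\sigma_{\mu\nu}K^\nu\,x\cdot K}=m'\me{\slashed x\;x\cdot K}-\tfrac12\,x\cdot\Delta\,\me{x\cdot K}.
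\end{equation}
Its forward limit is contained in the expression for $h_L$ in Ref.~\cite{JJ}.

Equations (\ref{g1})--(\ref{g5}) have $2+4+4+6+9=25$ components for each $\eta$. We call them \emph{the fifty identities}. Apart from current conservation, they fix the following moments, labeled by a last subscript:
\begin{align}
V^{(4)}_1&=\tfrac12m\,S_0, &
V^{(3)}_{a,1}&=-\tfrac12m'\,T_{+a,0}+\tfrac14\ell_a^\mu\ell^\nu\Delta^\rho\me{\gamma_{\mu\nu\rho}},\label{s1}\\
S_1&=m\,V_{+,0}-\tfrac12\ell^\mu\Delta^\nu\me{i\sigma_{\mu\nu}},&
T^{(3)}_{\parallel,n}&=\frac{n}{n+2}\big(m'\,V_{+,n-1}+\xi\,S_{n-1}\big),\quad n=1,2.\label{s2}
\end{align}
The last form uses (\ref{A3}). By duality, its two versions $\eta=1,\gamma_5$ also fix $T^{(3)}_\circ$.

\subsection{The forward nucleon}

Let $\Delta=0$ and $m_1=m_2$, and let $\mu$ be the ratio of the quark mass to the nucleon mass. Insert (\ref{dict}) in (\ref{bc1}), (\ref{bc2}), (\ref{s1}) and (\ref{s2}). Lorentz covariance gives five conditions at $n=0$ and two at $n=1$, and the equations of motion give five more. Together they read
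\begin{equation}\label{twelve}
\begin{gathered}
\textstyle 2\int f_4=\int f_1,\qquad \int g_T=\int g_1=-2\int g_3,\qquad \int h_L=\int h_1=2\int h_3,\\
\textstyle \int ze=\mu\int f_1,\qquad \int z(4f_4-f_1)=\mu\int e,\qquad \int z(2g_T-g_1)=-2\int zg_3=\mu\int h_1,\\
\textstyle \int z(3h_L-2h_1)=\frac12\int z(6h_3-h_1)=\mu\int g_1,\qquad \int z^2(2h_L-h_1)=\mu\int zg_1 .
\end{gathered}
\end{equation}
All other components of the identities hold trivially for correlators of the form (\ref{dict}).

\section{Completeness of the sum rules}

We first say what is meant by a sum rule. Let $\mathcal B$ be the vector space spanned by the components of all the tensors in Table~\ref{tab}, regarded as formal symbols. A linear combination of finitely many moments, evaluated at any directions $\boldsymbol\omega$ or projected on any partial waves, defines an element $b\in\mathcal B$. The combinations with $b=0$ are those described by the Proposition.

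Let $\mathcal A$ be the space of gauge-invariant local polynomial operators with the flavor quantum numbers of $\bar q_1q_2$, modulo the classical field equations. Let $\pi:\mathcal B\to\mathcal A$ assign to each symbol its operator. We call $b$ a \emph{sum rule at momentum transfer $\Delta$} if
\begin{equation}\label{def}
\pi(b)=(\partial_\mu-i\Delta_\mu)W^\mu\qquad\text{for some }W^\mu\in\mathcal A .
\end{equation}
This says that the matrix elements of $b$ vanish as a consequence of the field equations and translation invariance. The coefficients in $b$ may depend in any way on $P$, $\Delta$ and the masses. The operator $W^\mu$ may contain any number of fields and derivatives.

To include total derivatives, put $\mathcal P=\mathbb C[\partial_\mu]$ and $\mathcal F=\mathcal P\otimes\mathcal B$, and extend $\pi$ to $\mathcal F$. The fifty identities, with $i\Delta$ replaced by $\partial$, are elements $\nu_j\in\mathcal F$ with $\pi(\nu_j)=0$.

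\medskip\noindent\textbf{Theorem.} \emph{Let $g\neq0$ and let $m_1,m_2$ be arbitrary.}
\begin{enumerate}
\item[(i)] \emph{If $q_1$ and $q_2$ are different flavors then, for every $\Delta$, including $\Delta=0$, each sum rule is a linear combination of (\ref{g1})--(\ref{g5}).}
\item[(ii)] \emph{For any flavors, including $q_1=q_2$, each operator identity $\pi(f)=0$ with $f\in\mathcal F$ is a linear combination of the $\nu_j$ and their total derivatives.}
\end{enumerate}

The idea is that a sum rule must hold for free quarks. We list all relations that do, and show that their gluon corrections cannot cancel.

\subsection{Reduction to an Abelian background}

Identities in $\mathcal A$ are polynomial, so $q$ and $\bar q$ may be treated as independent. For different flavors, set all quark fields except $\bar q_1$ and $q_2$ to zero. The color current then vanishes. Take $A$ to be a free Maxwell field along a diagonal color generator, and take $\bar q_1,q_2$ along an eigenvector with nonzero eigenvalue. Keep terms up to first order in $A$.

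Let $\mathcal A'$ be the space of gauge-invariant Abelian bilinears, as functions on these solutions. Every identity in $\mathcal A$ gives one in $\mathcal A'$. Let $\mathcal A_3\subset\mathcal A'$ consist of the operators with an explicit field strength. To our order these are trilinears in \emph{free} fields. Let $\mathcal A_2$ be the space of free bilinears, obtained at $A=0$, and let $\mathcal K$ be the kernel of $\mathcal F\to\mathcal A_2$.

Modulo $\mathcal A_3$, covariant derivatives commute and $K^2=\frac14\partial^2+\frac12(m_1^2+m_2^2)$. Every bilinear can therefore be reduced to total derivatives of traceless ones, without raising its dimension. Thus
\begin{equation}\label{span}
\mathcal A'=\pi(\mathcal F)+\mathcal A_3,
\end{equation}
and $\mathcal F\to\mathcal A_2$ is onto.

\subsection{The relations of the free theory}

In two-component notation the bilinears fall into four sectors. These are $\mathcal V_{\alpha\da}=\bar\psi_\da U\psi_\alpha$, $\mathcal T_{\beta\alpha}=\chi_\beta U\psi_\alpha$ and their mirror images, which are treated in the same way. On the cone, $x_{\alpha\da}=\lambda_\alpha\lb_\da$. Let $\partial_{2,1}=\frac12\partial\pm\partial_x$. From the left-hand sides of (\ref{E2}) and (\ref{E1}) form
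\begin{equation}\label{XZ}
\begin{array}{llll}
\mathcal V:& X_\da=\lb_{\dot\beta}\partial_2^{\alpha\dot\beta}\mathcal V_{\alpha\da},& X'_\alpha=\lambda_\beta\partial_1^{\beta\da}\mathcal V_{\alpha\da},& Z=(\partial_1+\partial_2)^{\alpha\da}\mathcal V_{\alpha\da},\\[4pt]
\mathcal T:& X_\beta=\lb_\da\partial_2^{\alpha\da}\mathcal T_{\beta\alpha},& X'_\alpha=\lb_\da\partial_1^{\beta\da}\mathcal T_{\beta\alpha},& Z^\da=(\lambda^\beta\partial_2^{\alpha\da}+\lambda^\alpha\partial_1^{\beta\da})\mathcal T_{\beta\alpha},
\end{array}
\end{equation}
each supplemented by its mass terms. All $x$-derivatives here are tangent to the cone, because $\lb\,\partial_x\propto\partial_\lambda$ and $\lambda\,\partial_x\propto\partial_{\lb}$. In $Z^\da$ they combine to $\partial_{\lb}\mathcal T_\gamma{}^\gamma$. Hence (\ref{XZ}) defines elements of $\mathcal K$.

Taking (\ref{E2}) and (\ref{E1}) at order $x^{n-1}$, $n\ge1$, we extract irreducible multiplets of dimension $n+3$:
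\begin{equation}\label{gens}
\begin{array}{c|cccc}
 &k_1&k_2&k_3&k_4\\ \hline
\mathcal V&\lb\cdot X\in R_{n-1,n+1}&\lambda\cdot X'\in R_{n+1,n-1}&\partial_{\lb}\cdot X\in R_{n-1,n-1}&Z\in R_{n-1,n-1}\\
\mathcal T&\lambda\cdot X\in R_{n,n}&\lambda\cdot X'\in R_{n,n}&\partial_\lambda\cdot X\in R_{n-2,n}&\partial_{\lb}\cdot Z\in R_{n,n-2}
\end{array}
\end{equation}

\noindent\textbf{Lemma 1.} \emph{The multiplets (\ref{gens}) and their mirror images generate $\mathcal K$ over $\mathcal P$.}
\medskip

The multiplets with $n=1$ are combinations of the Gordon identities. At $n=2$, the differences $k_1-k_2$ in the two chiral-odd sectors are equivalent to (\ref{g5}); we use them in place of $k_2$. Denote the components of all remaining multiplets by $\kappa_i$. By (\ref{E2}) and (\ref{E1}), $\pi(\kappa_i)\in\mathcal A_3$.

\medskip\noindent\textbf{Lemma 2.} \emph{$\mathcal A_3$ is a free $\mathcal P$-module, and the $\pi(\kappa_i)$ are part of a basis.}
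\medskip

The lemmas are proved in Apps.~B and C.

\subsection{Proof of the theorem}

Let $b$ satisfy (\ref{def}), and pass to $\mathcal A'$. By (\ref{span}), $W^\mu=\pi(f^\mu)+w^\mu$ with $f^\mu\in\mathcal F$ and $w^\mu\in\mathcal A_3$. Put $k=b-(\partial-i\Delta)\cdot f$. Then $\pi(k)=(\partial-i\Delta)\cdot w$ vanishes at $A=0$, so $k\in\mathcal K$. By Lemma~1,
\begin{equation}\label{kdec}
k=\sum_jc_j(\partial)\,\nu_j+\sum_id_i(\partial)\,\kappa_i ,
\qquad\text{and hence}\qquad
\sum_id_i(\partial)\,\pi(\kappa_i)=(\partial-i\Delta)\cdot w .
\end{equation}
Expand $w^\mu$ in the basis of Lemma~2 and compare coefficients. This gives $d_i(i\Delta)=0$. Substituting $\partial=i\Delta$ in the first equation of (\ref{kdec}), an identity between formal symbols, yields $b=\sum_jc_j(i\Delta)\,\nu_j|_{\partial=i\Delta}$. This proves (i).

For (ii), apply the same argument to $k=f$ with $w=0$. It gives $d_i=0$. If $q_1=q_2$, the quarks generate a color field of order $\bar qq$. This field changes $\pi(f)$ only at order $(\bar qq)^2$, so the bilinear term of $\pi(f)=0$ is again an identity in $\mathcal A'$. \hfill$\square$

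\medskip
The theorem shows that the equations of motion do not constrain the geometric moments with $n\ge3$, nor the chiral-even and twist-four moments with $n=2$. For the isovector nucleon distributions, which isospin relates to $\bar u\Gamma d$, any moments obeying (\ref{twelve}) satisfy the Proposition and all fifty identities. Hence (\ref{twelve}) is the full list of their sum rules.

\section{Conclusions}

We have extended the relations between geometric and dynamical twist from the forward nucleon to arbitrary states. The extension, Eqs.~(\ref{c1})--(\ref{i2}), uses only differential operators on the sphere of light-like directions. Lorentz covariance is equivalent to polynomiality and the sum rules (\ref{bc1}), (\ref{bc2}). The equations of motion add the identities (\ref{g1})--(\ref{g5}) and no others.

The completeness theorem concerns homogeneous linear relations among finitely many moments. Normalization conditions, positivity bounds and low-energy theorems are of a different nature. It refers to the operator algebra defined by the classical field equations. In a given subtraction scheme the coefficients of the identities can receive radiative corrections, as happens for trace relations~\cite{HRT}; we have not computed these. Gluon distributions are not covered, and for flavor-diagonal operators we have proved only part (ii).

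\appendix
\section{Null components of the irreducible operators}

We use
\begin{equation}
g^{\mu\nu}=\tfrac12(\ell^\mu\bar\ell^\nu+\bar\ell^\mu\ell^\nu)-h^{ab}\ell_a^\mu\ell_b^\nu,\qquad
\nabla_a\bar\ell=-\ell_a,\qquad \nabla_a\ell_b=-\tfrac12h_{ab}(\ell-\bar\ell).
\end{equation}
At $x=\ell$, acting on Cartesian components of degree $n$, we have $\ell\cdot\partial_x=n$ and $\ell_a\cdot\partial_x=\nabla_a$. A dot denotes a null component of $\bar\ell\cdot\partial_xV$ or $\bar\ell\cdot\partial_xT$. Then
\begin{align}
\partial_x\cdot V&=\tfrac12(\dot V_++nV_-)-\nabla^aV_a-V_++V_-,\label{A2}\\
\ell^\mu\partial_x^\nu T_{\mu\nu}&=(n+2)T_\parallel-\dv T_+ .\label{A3}
\end{align}
We now go through the cases in (\ref{models}).

\emph{Vector.} At twist two, $V_+=(n+1)\phi$, $V_a=\nabla_a\phi$ and $\dot V_+=nV_-$. The vanishing of (\ref{A2}) gives $(n+1)V_-=V_++\nabla^aV_a$. At twist three, $x\cdot V=0$ gives $V_+=0$ and $\dot V_+=-V_-$, so that $(n+1)V_-=2\nabla^aV_a$. At twist four only $V_-$ is nonzero. This proves (\ref{c1}) and (\ref{c2}).

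\emph{Tensor.} Up to an overall sign, duality acts as
\begin{equation}
T_{\pm a}\to\pm\epsilon_a{}^bT_{\pm b},\qquad (T_\parallel,T_\circ)\to(T_\circ,-T_\parallel).
\end{equation}
At twist two we use Maxwell's equations in null form (cf.~\cite{CK}). The vanishing of (\ref{A3}) and of its dual gives $(n+2)(T_\parallel,T_\circ)=(\dv T_+,\cu T_+)$. The $(\ell,\bar\ell,\ell_a)$ component of the Bianchi identity and the equation $\ell_a^\nu\partial_x^\mu T_{\mu\nu}=0$ read
\begin{align}
(n+1)T_{-a}+T_{+a}+2\nabla_aT_\parallel-\dot T_{+a}&=0,\\
(n+1)T_{-a}-T_{+a}+2\epsilon_a{}^b\nabla_bT_\circ+\dot T_{+a}&=0 .
\end{align}
Their sum is $(n+1)T_{-a}=-\mathcal D_a(T_\parallel,T_\circ)$.

At twist three, the first form in (\ref{models}) has $T_{+a}=T_\circ=0$, $T_\parallel=-n\phi$ and $T_{-a}=2\nabla_a\phi$. Including its dual, we get $T_{-a}=-(2/n)\mathcal D_a(T_\parallel,T_\circ)$. At twist four, (\ref{models}) gives $T_{+a}=T_\parallel=T_\circ=0$. This proves (\ref{c3}) and (\ref{c4}).

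\section{Proof of Lemma 1}

The argument is a count that reproduces the Flato--Fronsdal decomposition of free bilinears~\cite{FF}. We use the following standard fact~\cite{PR}. For a free field, the totally symmetrized spinor derivatives at a point are independent, and all other derivatives reduce to these and to mass multiples of lower ones.

A two-component field thus has $(k+1)(k+2)$ independent $k$th derivatives, whatever the mass. Counting dimension by powers of $t$, each sector of $\mathcal A_2$ has the generating function
\begin{equation}\label{HS}
\Big(\frac{2t^{3/2}}{(1-t)^3}\Big)^2=\frac{4t^3}{(1-t)^6}.
\end{equation}

Let $\mathcal K'\subset\mathcal K$ be generated by (\ref{gens}), and first let the masses vanish. The level-$n$ terms of $k_1,k_2,k_3$ are the Clebsch--Gordan projections onto all the level-$n$ operators of twist three and four. In the sector $\mathcal T$, the two twist-three operators are the sum and difference of $k_1$ and $k_2$. So, modulo $\mathcal K'$, every higher-twist operator with $n\ge1$ is a total derivative of operators of level $n-1$.

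The multiplet $k_4$ with $n=j+1$ contains only total derivatives of level-$j$ operators. On the twist-two operator, written as a polynomial $\phi(\lambda,\lb)$, it is a nonzero multiple of the divergence $\partial^{\alpha\da}\partial_{\lambda^\alpha}\partial_{\lb^\da}\phi$.

Filter $\mathcal F/\mathcal K'$ by level. The $j$th quotient is generated by the twist-two operator, subject to the vanishing of its divergence. In the sector $\mathcal T$ there is also the scalar at $j=0$. The components of the divergence are independent over $\mathcal P$, since the transposed map is multiplication by the nonzero polynomial $\lambda\partial\lb$. The generating function of $\mathcal F/\mathcal K'$ is therefore bounded, coefficient by coefficient, by $t^3(1-t)^{-4}$ times
\begin{align}
\mathcal V:&\quad \sum_{j\ge0}t^j\big[(j+2)^2-t(j+1)^2\big]=\frac4{(1-t)^2},\\
\mathcal T:&\quad 1+\sum_{j\ge0}t^j\big[(j+3)(j+1)-t\,j(j+2)\big]=\frac4{(1-t)^2}.
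\end{align}
Both bounds equal (\ref{HS}).

Masses add only terms of lower dimension to the generators. The bound on the number of independent elements of dimension at most $d$ therefore persists, summed over the sectors. These elements map onto the corresponding part of $\mathcal A_2$, whose size attains the bound. So $\mathcal F/\mathcal K'\to\mathcal A_2$ is bijective, and $\mathcal K'=\mathcal K$. \hfill$\square$

\section{Proof of Lemma 2}

It suffices to treat the terms of highest dimension, because a basis of these lifts to a basis of $\mathcal A_3$. By the fact quoted in App.~B, they are the massless trilinears. Following the spinor description of operator bases~\cite{HLMM}, we represent them by polynomials in spinors $a_i,\tilde a_i$. Here $i=1,2,3$ labels $\bar q_1$, $q_2$ and the field strength, whose two chiral parts are $f\sim a_3a_3$ and $\bar f\sim\tilde a_3\tilde a_3$. The total derivative is multiplication by $\Pi=\sum_ia_i\tilde a_i$.

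\emph{Freeness.} If the $2\times3$ matrix $(a_i)$ has rank $0$, $1$ or $2$, the solutions of $\Pi=0$ form a set of dimension $0+6$, $4+4$ or $6+2$. The four components of $\Pi$ thus cut out a variety of codimension four in $\mathbb C^{12}$. Homogeneous polynomials with this property form a regular sequence, and the polynomial ring is a free module over the ring they generate~\cite{BH}. Each sector of fixed helicities is a graded direct summand, and so is free as well.

In a graded free module, homogeneous elements that are linearly independent modulo $\Pi$ are part of a basis. It remains to prove this independence for the $\pi(\kappa_i)$. Multiplets of different dimension, quark chirality or Lorentz type cannot cancel. By Schur's lemma we need only show that each multiplet is nonzero, and that two of the same type are not proportional.

\emph{The gluon terms.} Let $\ab i=\ab{\lambda a_i}$, $[i]=[\lb\tilde a_i]$, $\ab{ij}=\ab{a_ia_j}$ and $w_i=\ab i[i]$. At $\Pi=0$, the positions of the three fields in (\ref{E2}) and (\ref{E1}) give an exponent proportional to $\bar uw_1-uw_2$. With $k=n-2\ge0$, the $u$-integrals are
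\begin{equation}
\binom{Q}{Q'}=\int_0^1du\binom{\bar u}{u}(\bar uw_1-uw_2)^k=\frac1{(k+1)(k+2)}\sum_{j=0}^k\binom{k-j+1}{j+1}w_1^{k-j}(-w_2)^j ,
\end{equation}
where the brackets denote column vectors. The polynomials $Q$ and $Q'$ are nonzero, and they are proportional only for $n=2$.

We have $x^\nu G_{\alpha\da,\nu}\propto f_{\alpha\beta}\lambda^\beta\lb_\da+\bar f_{\da\dot\beta}\lb^{\dot\beta}\lambda_\alpha$. Up to nonzero constants, the gluon terms of (\ref{XZ}) are therefore
\begin{equation}
\begin{array}{llll}
\mathcal V:&X\to\tilde a_1\ab2[3]^2Q,&X'\to a_2[1]\ab3^2Q',&Z\to[1]\ab3\ab{32}(Q+Q')+\dots,\\[4pt]
\mathcal T:&X\to a_1\ab2[3]^2Q,&X'\to a_2\ab1[3]^2Q',&Z\to\lb\,\ab3\big(\ab1\ab{32}Q+\ab2\ab{31}Q'\big)+\dots
\end{array}
\end{equation}
The dots stand for terms with $\bar f$.

We evaluate these on two families of solutions of $\Pi=0$. In family I, all $\tilde a_i$ are equal and $a_1+a_2+a_3=0$. Then $w_1$ and $w_2$ are independent variables, $w_3=-w_1-w_2$, $\ab{31}=-\ab{32}=\ab{12}$, and $a_1\cdot\partial_\lambda\propto\partial/\partial w_2$. Family II is the mirror image. Omitting nonzero factors, we find
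\begin{equation}
\begin{array}{c|cccc}
&k_1&k_2&k_3&k_4\ (f\text{ part})\\ \hline
\mathcal V&w_1w_2w_3^2\,Q&w_1w_2w_3^2\,Q'&\partial_{w_2}\big[(w_1+w_2)^2Q\big]&w_3(Q+Q')\\[2pt]
\mathcal T&w_1w_2\,Q&w_1w_2\,Q'&\partial_{w_2}(w_2Q)&w_3(w_1Q-w_2Q')
\end{array}
\end{equation}
In the row $\mathcal V$, we used family II for $k_1,k_3$ and family I for $k_2,k_4$. In the row $\mathcal T$, we used family I throughout.

Every entry is nonzero. For $k_3$, a nonzero polynomial divisible by $w_1+w_2$ or by $w_2$ must depend on $w_2$. For $k_4$, the highest power of $w_1$ has a nonzero coefficient.

Two pairs share a Lorentz type. In the sector $\mathcal V$, $k_3$ contains only $\bar f$ while $k_4$ has a nonzero $f$ part, so they are independent. In the sector $\mathcal T$, $k_1$ and $k_2$ are independent for $n\ge3$. At $n=2$ only $k_1$ belongs to the $\kappa_i$. \hfill$\square$

\end{document}
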